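\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[hypertexnames=false]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercustomcor{#1}\innercustomcor}{\endinnercustomcor}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}_G}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
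\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}

\title{Stretched near-groups of order $1$ modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study near-group fusion categories over $\mathbb{C}$ of type $G+k|G|$ for abelian groups $G$ of order $n\equiv1\pmod4$. Assuming either that $n$ is squarefree or that every invertible object lifts to the double, we prove that $k\geq2$ forces $n=5$ and $k=8$. With the existence theorem of Radchenko and Wheeler, this determines all categorifiable near-group fusion rings for every cyclic group of squarefree order $n\equiv1\pmod4$ other than $C_5$, where one level remains. The proof analyzes the principal $2$-block of the double in the manner of Brauer. Counting the self-dual objects whose twist has even order gives an exact Diophantine relation between $n$ and $k$.
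\end{abstract}
\tableofcontents

\section{Introduction}

\par This paper concerns fusion categories with a single isomorphism class $x$ of noninvertible simple objects. The Grothendieck ring $R(G,\ell)$ of such a \emph{near-group} category is determined by the group $G$ of invertible objects and the \emph{level} $\ell$, through $x^2=\sum_{g\in G}g+\ell x$. The basic problem, which goes back to Siehler \cite{Siehler}, is to decide for a given $G$ which levels occur. For abelian $G$ the level $0$ always occurs \cite{TY}. Apart from a classified family with $\ell=|G|-1$, every other level has the form $k|G|$, and the ring is then called a \emph{stretched} near-group ring of type $G+k|G|$ \cite{SWY}. Categories with $k=1$ were studied in depth in \cite{EG,Izumi}, and D.\ Radchenko and C.\ Wheeler recently constructed them for all abelian groups with two generators \cite{RW}. For these groups the problem is therefore to decide which $k\geq2$ occur. The example $C_3+6$ \cite{Izumi} shows that some do.

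\par The full list of levels is known for $C_1$ \cite{Ostrik2}, $C_2$ \cite{Ostrik3}, $C_3$ \cite{Larson}, $C_4$ \cite{MY}, the elementary abelian $2$-groups \cite{Sch}, and a family of groups of square order with very large $2$-torsion \cite[Theorem 6.7]{SWY}. We know of no group of odd order greater than $3$ that has been settled in the literature. The usual method bounds from below the number of roots of unity needed to write a Gauss sum of the double. It restricts the field generated by $\mathrm{FPdim}(x)$, but as a rule it leaves infinite Pell families of levels untouched. We use a different method, which applies to a set of orders of positive density. Following \cite[Definition 3.7]{SWY}, a near-group category satisfies \emph{hypothesis} (H) if every invertible object is the forgetful image of an invertible object of the double.

\begin{customthm}{\ref{thm:main}}
Let $G$ be an abelian group of order $n\equiv1\pmod4$, and let $\cN$ be a near-group fusion category of type $G+k|G|$ with $k\geq2$. Assume that $n$ is squarefree or that $\cN$ satisfies \textup{(H)}. Then $n=5$ and $k=8$.
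\end{customthm}

\begin{customcor}{\ref{cor:levels}}
Let $n\equiv1\pmod4$ be squarefree. If $n\neq5$, then $R(C_n,\ell)$ is categorifiable if and only if $\ell\in\{0,n\}$. The ring $R(C_5,\ell)$ is categorifiable for $\ell\in\{0,5\}$, and for no other level except possibly $40$.
\end{customcor}

\par The corollary covers every prime $p\equiv1\pmod4$, and a set of orders of density $2/\pi^2$. No unitarity is assumed. We do not decide here whether $C_5+40$ is categorifiable, we do not remove (H) when $n$ has a square factor, and our method does not determine the levels when $n\equiv3\pmod4$.

\par Section \ref{sec:prelim} collects the facts we need about the modular representation and Frobenius--Schur indicators, and recalls the description of the double from \cite{SWY}. In Section \ref{sec:parity} we show that $4\mid k$ by taking determinants in the pentagon. This extends an argument that Siehler used for the trivial group \cite[Section 7]{Siehler}. Once $4\mid k$, the dimension of $\cN$ is divisible by $2$ exactly once, so the double resembles that of a finite group with Sylow $2$-subgroup $C_2$.

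\par Section \ref{sec:blocks} exploits this resemblance, with Brauer's theory of blocks \cite{Navarro} as a model. We divide the simple objects of the double into $2$-blocks and show that each block is stable under the $2$-part of the modular group (Proposition \ref{prop:stable}). The $2$-part of every twist has order dividing $4$, by Etingof's form of Vafa's argument \cite{Etingof}, and each block carries at most one nonlinear representation of $\SL_2(\ZZ/4)$ (Proposition \ref{prop:one}). The main consequence is that every self-dual object whose twist has even order lies in the principal block (Corollary \ref{cor:selfdual}).

\par In Section \ref{sec:principal} we sum the second indicators of those objects in two ways, and obtain exact identities between $n$, $k$ and the multiplicities in the principal block (Proposition \ref{prop:identities}). If the block has four objects, the identities give $k=n+3$ and then $n=5$. The block could a priori be larger, and Proposition \ref{prop:odd} gives congruences at odd primes which hold in that case. One of them adapts an argument from the Cauchy theorem of \cite{BNRW}. Section \ref{sec:classification} solves the resulting Diophantine system.


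\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

\par Throughout, $G$ is an abelian group of odd order $n$, and $\cN$ is a near-group fusion category over $\mathbb{C}$ of type $G+kn$ with $k\geq2$. After a Galois conjugation we may assume that $\cN$ is pseudounitary, and we use its canonical spherical structure \cite[Section 3]{SWY}. Let $d>d'$ be the roots of $t^2-knt-n$, which are irrational, so that $\dim(x)=d$. Put
\[
\alpha:=2+kd,\qquad \lambda^2:=k^2n+4,\qquad \Delta:=n\lambda^2,\qquad D:=\dim(\cN),\qquad \nu:=\nu_2(x)=\pm1 .
\]
Then $\alpha-1$ is a unit, and
\begin{equation}\label{eq:ids}
D=n\alpha=d\sqrt\Delta,\qquad d^2=n(\alpha-1),\qquad \alpha^2=\lambda^2(\alpha-1),\qquad (\alpha-1)d'=-d .
\end{equation}

\par Let $\cZ$ be the double of $\cN$, with forgetful functor $F$, induction functor $I$, Grothendieck ring $K$ and set of simple objects $\cO$. We write $[X,Y]=\dim\Hom(X,Y)$, $d_X$ for dimensions, $\theta_X$ for twists, and $S$ for the unnormalized $S$-matrix. The characters of $K$ and their formal codegrees are
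\[
\chi_Y(X)=S_{X,Y}/d_Y,\qquad f_Y=D^2/d_Y^2\qquad(Y\in\cO).
\]
These numbers are algebraic integers, and $\chi_Y(X)d_Y=\chi_X(Y)d_X$. Give $\cV:=K\otimes\mathbb{C}$ the inner product for which $\cO$ is orthonormal, and write $\xi_X$ for the coefficient of $X$ in $\xi\in\cV$. For a function $\varphi$ on $\cO$, let $[\varphi]\in\cV$ be the element with $\chi_Y([\varphi])=\varphi(Y)$ for all $Y$. By the Verlinde formula,
\begin{equation}\label{eq:verlinde}
\langle[\varphi]\,X,X'\rangle=\sum_{Y\in\cO}\varphi(Y)\,\chi_Y(X)\overline{\chi_Y(X')}\big/f_Y .
\end{equation}

\subsection{The modular representation}\label{subsec:modular}

\par Let $T$ be the diagonal matrix of twists and $N$ its order. As $\cZ$ is a double, $\tilde S:=S/D$ and $T$ define a unitary representation of $\SL_2(\ZZ)$ on $\cV$. It factors through $\SL_2(\ZZ/N)$ and is defined over $\QQ(\zeta_N)$ \cite{NS}. The operator $T':=\tilde S^{-1}T\tilde S=\tilde ST\tilde S^{-1}$ is multiplication by $\Theta:=[\theta]$, so $T'^j\one=\Theta^j$. The vector $y:=\tilde S^{-1}\one$ is fixed by $T'$, and the relation $TT'T=\tilde S^{-1}$ gives
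\begin{equation}\label{eq:Theta}
y_X=d_X/D,\qquad \Theta_X=\theta_X^{-1}d_X/D .
\end{equation}

\par For $l$ prime to $N$, let $\sigma_l$ be the automorphism $\zeta_N\mapsto\zeta_N^l$. By \cite[Theorem II]{DLN}, there is a permutation $\hat\sigma$ of $\cO$ with $\chi_{\hat\sigma(Y)}=\sigma_l\circ\chi_Y$ and $\theta_{\hat\sigma(Y)}=\theta_Y^{l^2}$. Moreover $\tilde S^{-1}\sigma_l(\tilde S)$ is the image of $\mathrm{diag}(l,l^{-1})^{\pm1}$. Letting $\sigma_l$ act on coefficients, it follows that
\begin{equation}\label{eq:galois}
\sigma_l(\Theta^j)=\Theta^{j/l}\qquad(j\in\ZZ/N).
\end{equation}

\subsection{Frobenius--Schur indicators}

\begin{theorem}[{\cite[Sections 2 and 5]{NS}}]\label{thm:NS}
Let $\mathcal{A}$ be a spherical fusion category of Frobenius--Schur exponent $N$, let $X$ be a simple object of its double, let $V\in\mathcal{A}$ and let $j\geq1$. The rotation operator $\sR$ on $\Hom(F(X),V^{\otimes j})$ satisfies $\sR^j=\theta_X^{-1}$. The traces of all its powers lie in $\ZZ[\zeta_N]$, and
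\[
\nu_j^X(V):=\mathrm{Tr}(\sR)=\frac1{\dim(\mathcal{A})}\sum_{Y\in\cO(\cZ(\mathcal{A}))}\theta_Y^j\,S_{X,Y}\,[F(Y),V].
\]
For $X=\one$ this is the ordinary indicator $\nu_j(V)$, and $\mathrm{Tr}(\sR^i)=\nu_{j/i}(V^{\otimes i})$ when $i\mid j$.
\end{theorem}

\par We use this for $\mathcal{A}=\cN$ and for $\mathcal{A}=\cZ$, whose double is $\cZ\boxtimes\cZ^{\mathrm{rev}}$. In the second case a pair $X,X'\in\cO$ gives a central object with underlying object $X\otimes X'^\ast$ and twist $\theta_X/\theta_{X'}$. Its indicators are
\begin{equation}\label{eq:pair}
\nu_j^{X,X'}(V)=\frac1{D^2}\sum_{Y,Y'\in\cO}(\theta_Y/\theta_{Y'})^j\,S_{X,Y}\overline{S_{X',Y'}}\,[Y\otimes Y'^\ast,V].
\end{equation}
Part (3) of the next lemma is a form of Bantay's formula \cite{Bantay}.

\begin{lemma}\label{lem:ind}
\leavevmode
\begin{enumerate}
\item $D\,\Theta^j_X=\sum_{i\in\cO(\cN)}\dim(i)\,\nu_j^X(i)$ for all $X\in\cO$ and $j\geq1$.
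\item For $V\in K$ and $j\in\ZZ$, the entries of $T'^{-j}\,\mathrm{diag}(\chi_Y(V))\,T'^{j}$ are algebraic integers.
\item The element $\bnu:=\sum_{X\in\cO}\nu_2(X)X$ of $K$ equals $[r]$, where $r(Y):=f_Y|\Theta^2_Y|^2$.
\item If $\fp$ is a prime ideal over $p$ containing $D$, and $p\mid j$, then $D\,\Theta^j_\one\equiv0\pmod\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:NS} and \eqref{eq:verlinde}, both sides of (1) equal $D^{-1}\sum_Y\theta_Y^jS_{X,Y}d_Y$. The right-hand side of \eqref{eq:pair} is the $(X,X')$ entry of $T'^{j}\,\mathrm{diag}(\chi_Y(V))\,T'^{-j}$, and $T'^N=1$. This gives (2), and the case $j=2$, $X=X'=\one$ gives (3). For (4), put $\omega:=\sum_i\dim(i)\,i$, so that $\omega^2=D\omega$ and $D\Theta^j_\one=\nu_j(\omega)$. Since $\mathrm{Tr}(\sR)^p\equiv\mathrm{Tr}(\sR^p)$ and the fusion rules commute, $\nu_j(\omega)^p\equiv\nu_{j/p}(\omega^p)=D^{p-1}\nu_{j/p}(\omega)\equiv0\pmod\fp$.
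\end{proof}

\subsection{The double of a stretched near-group}

\begin{proposition}[{\cite[Section 3 and Corollary 4.5]{SWY}}]\label{prop:double}
\leavevmode
\begin{enumerate}
\item The integer $k$ is even, $d\in\QQ(\zeta_N)$, and the primes dividing $N$ are those dividing $n\lambda^2$.
\item The set $\cO$ consists of objects $Y_g,Y_g'$ for $g\in G$, objects $Y_\gamma$ of dimension $\alpha$, and a set $\cW$ of objects with $F(W)=m_Wx$. The objects outside $\cW$ have twists of odd order. Moreover $Y_e=\one$ and $\dim(Y_e')=\alpha-1$.
\item The object $L:=I(\one)$ is multiplicity free, and $[F(L),x]=kn$. It decomposes as $\bigoplus_{\psi\in\widehat G}U_\psi$, where $U_1=\one\oplus Y_e'$, the other $U_\psi$ are among the $Y_\gamma$, and $U_\psi^\ast\cong U_{\psi^{-1}}$.
\item For $W\in\cW$ we have $S_{W,Y_\gamma}=0$ and $S_{W,Y_g}=-S_{W,Y_g'}$. Also $S_{Y_g,U_\psi}=S_{Y_g',U_\psi}=\alpha\overline{\psi(g)}$.
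\item If $G=\ZZ/n$, then $Y_j$ and $Y_j'$ have twist $\kappa^{j^2}$ for a fixed primitive $n$-th root of unity $\kappa$.
\item Under \textup{(H)}, the function $(g,h)\mapsto\chi_{Y_g}(Y_h)=\chi_{Y_g'}(Y_h)$ is a nondegenerate bicharacter, and $m_W^2\mid\lambda^2$ for all $W\in\cW$.
\end{enumerate}
\end{proposition}

\par In particular $f_W=\Delta/m_W^2$ and $\Theta^2_W=\nu_2^W(x)/\sqrt\Delta$ for $W\in\cW$, while $\Theta^2_\one=(1+\nu d)/D$.

\begin{lemma}\label{lem:bound}
We have $\nu_2(Y_e')=1$. If $W\in\cW$ has trivial twist, then $\nu_2^W(x)$ is an even integer, it is divisible by $m_W$, and $|\nu_2^W(x)|\leq km_W$.
\end{lemma}

\begin{proof}
The number $t:=\nu_2^W(x)$ is the trace of an involution on a space of even dimension $knm_W$, so it is an even integer. It is divisible by $m_W$ because $t^2/m_W^2=r(W)=\chi_W(\bnu)$ is an algebraic integer.

\par By adjunction $[Y\otimes Y'^\ast,L]=\sum_i[F(Y),i]\,[F(Y'),i]$, so \eqref{eq:pair} gives $\nu_2^{X,\one}(L)=\sum_i\nu_2^X(i)\nu_2(i)$. For $X=\one$ this says $\nu_2(L)=2$. Hence $\nu_2(Y_e')=1$, as no $U_\psi$ with $\psi\neq1$ is self-dual. For $X=W$ it says $\nu_2^{W,\one}(L)=\nu t$, so by additivity $|t|\leq\sum_\psi[W,U_\psi\otimes U_\psi]$. By Proposition \ref{prop:double}(4), only the $Y_g$ and $Y_g'$ contribute to the Verlinde formula for $[W,U_\psi\otimes U_{\psi'}]$, and the result depends only on $\psi\psi'$. Squaring is a bijection of $\widehat G$, so the sum equals $[W,L\otimes L]/n=km_W$.
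\end{proof}


\section{A parity obstruction}\label{sec:parity}

\begin{proposition}\label{prop:parity}
If $n\equiv1\pmod4$, then $4\mid k$.
\end{proposition}

\begin{proof}
Put $\ell:=kn$, which is even, and let $\sR_j$ be the rotation of $H_j:=\Hom(\one,x^{\otimes j})$. Then $\dim H_3=\ell$ and $\dim H_4=\ell^2+n$. Fix an isomorphism $x\cong x^\ast$ and nonzero vectors $u_g\in\Hom(\one,x\otimes x\otimes g)$. Fix also pairings $g\otimes g^{-1}\to\one$ which correspond under rotation; this is possible because $G$ has no element of order $2$.

\par Given a triangulation of a $j$-gon, contraction along the diagonals identifies $H_j$ with a direct sum, over the labelings of the diagonals by simple objects, of tensor products of the spaces attached to the triangles. A triangle with sides $x,x,x$ contributes $H_3$. One with sides $x,x,g$ contributes the line spanned by a rotation of $u_g$, and one with exactly two invertible sides contributes $0$. So each triangulation of the pentagon gives an isomorphism $H_3^{\otimes3}\oplus H_3^{\oplus2n}\to H_5$. It depends on the order of the summands and of the factors, on an orientation of each diagonal labeled $x$, and on a marked corner of each triangle with sides $x,x,x$. A change of these choices introduces permutations, signs $\nu$, and powers of $\sR_3$. As $\ell$ is even, its determinant is a cube root of unity. The five triangulations are permuted transitively by $\sR_5$, so the transition map between any two of them has determinant of order dividing $15$.

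\par We compute this determinant for two triangulations with a common diagonal. On the summand where that diagonal is labeled $x$, the transition map is $\mathrm{id}_{H_3}\otimes\sR_4^{\pm1}$ for suitable choices. On the summand where it is labeled by an invertible object, we get the automorphism $A_g$ of $H_3$ which compares two identifications of $H_3$ with $\Hom(\one,x^{\otimes3}\otimes g)$: attaching $u_g$ to the last leg, and attaching it to the first leg. To undo the attachment of $u_g$ one attaches $u_{g^{-1}}$, joins the two invertible strands, and divides by the value of the resulting bigon. Up to sign, that value is the theta graph formed by $u_g$ and $u_{g^{-1}}$, divided by $d$. Hence $A_g$ and $A_{g^{-1}}^{-1}$ agree up to sign, since each attaches $u_g$ to the last leg and $u_{g^{-1}}$ to the first leg, joins them, and divides by this value. As $A_e=\pm1$ and $\ell$ is even, $\prod_g\det A_g=1$. Therefore $\det(\sR_4)^\ell$ has odd order, and it equals $1$ because $\sR_4^4=1$.

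\par Suppose that $k\equiv2\pmod4$. Then $\ell\equiv2\pmod 4$, so $\det(\sR_4^2)=1$. The involution $\sR_4^2$ has trace $\nu_2(x\otimes x)=1+\ell\nu$, so its eigenvalue $-1$ has multiplicity $\frac12(\ell^2+n-1-\ell\nu)$. This is odd when $n\equiv1\pmod4$, a contradiction.
\end{proof}


\section{The \texorpdfstring{$2$}{2}-blocks of the double}\label{sec:blocks}

\par From now on $n\equiv1\pmod4$, so that $4\mid k$ and $\lambda^2/4\equiv\Delta/4\equiv1\pmod4$. Write $N=N_2N'$ with $N_2$ a power of $2$ and $N'$ odd. The prime $2$ is unramified in $\QQ(d)$, so $d\in\QQ(\zeta_{N'})$. Choose $j_0\geq1$ with $j_0\equiv1\pmod{N_2}$ and $j_0\equiv0\pmod{N'}$, and put
\[
\vartheta_X:=\theta_X^{j_0},\qquad T_2:=T^{j_0},\qquad T_2':=T'^{j_0}.
\]
Thus $\vartheta_X$ is the $2$-part of the twist, and $T_2,T_2'$ generate the action of the direct factor $\Gamma:=\SL_2(\ZZ/N_2)$ of $\SL_2(\ZZ/N)$. We call $X\in\cO$ \emph{regular} if $\vartheta_X=1$, and \emph{singular} otherwise. Note that $\xi\in\cV$ is fixed by $T_2'$ exactly when $\chi_Z(\xi)=0$ for all singular $Z$.

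\par Let $\sigma:=\sigma_l$, where $l\equiv1\pmod{N_2}$ and $l\equiv2\pmod{N'}$, and define $\varepsilon=\pm1$ by $\sigma(\sqrt\Delta)=\varepsilon\sqrt\Delta$. By \eqref{eq:galois} and \eqref{eq:ids}, the vector $z:=\sigma(\Theta^2)$ satisfies
\begin{equation}\label{eq:z}
z=T_2'\Theta,\qquad z_\one=\frac{1+\mu d}{D},\qquad\text{where}\quad
\mu:=\begin{cases}\nu&\text{if }\varepsilon=1,\\ k-\nu&\text{if }\varepsilon=-1.\end{cases}
\end{equation}

\subsection{Blocks and twists}

\par Fix a prime $\fq$ over $2$ in the ring of all algebraic integers, with valuation $v$ normalized by $v(2)=1$. In this section congruences are modulo $\fq$. We have $d\equiv1$ and $v(D)=1$. Since $d_X\in\ZZ[d]$, every $X\in\cO$ either has \emph{full defect}, meaning $d_X\equiv1$ and $v(f_X)=2$, or has \emph{defect zero}, meaning $v(f_X)=0$. The $Y_\gamma$ have defect zero, and $W\in\cW$ has full defect exactly when $m_W$ is odd.

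\par Two simple objects $X,Y$ lie in the same \emph{block} if $\chi_X\equiv\chi_Y$ on $K$. The \emph{principal block} $\cB_0$ is the block of $\one$. We write $\cV_\cB$ for the span of a block $\cB$. An object of defect zero forms a block by itself, because by \eqref{eq:verlinde} its indicator function gives a $\fq$-integral element of $\cV$.

\begin{proposition}\label{prop:stable}
Each $\cV_\cB$ is stable under $\Gamma$. Every singular object lies in $\cW$ and has full defect.
\end{proposition}

\begin{proof}
Let $X,X'\in\cO$ with $\vartheta_X\neq\vartheta_{X'}$, let $V$ be an object of $\cZ$, and let $t$ be large. Apply Theorem \ref{thm:NS} to the rotation of $\Hom(X'\otimes X^\ast,V^{\otimes2^t})$. Each eigenvalue has order divisible by $2^{t+1}$, so it has degree divisible by $2^{t+1}/N_2$ over $\QQ(\zeta_N)$. The traces of all powers of the rotation lie in $\QQ(\zeta_N)$, so conjugate eigenvalues have equal multiplicities. Hence $\langle V^{2^t}X,X'\rangle$ tends to $0$ in $\ZZ_2$.

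\par The $2$-adic limit of $V^{2^{t!}}$ is $[\varphi_V]$, where $\varphi_V(Y)$ is the Teichm\"uller lift of $\chi_Y(V)$ modulo $\fq$. So multiplication by $[\varphi_V]$ commutes with $T_2$. The functions $\varphi_V$ are constant on blocks, separate blocks, and are closed under products. They therefore span the space of functions constant on blocks, and multiplication by $[1_\cB]$ commutes with $T_2$. Conjugating by $\tilde S$, we see that the projection onto $\cV_\cB$ commutes with $T_2'$. It also commutes with $T_2$, which proves the first claim.

\par If $X$ has defect zero, then $\Gamma$ acts on $\mathbb{C}X$ by a character. As $y$ is fixed by $T_2'$ and $y_X\neq0$, this character is trivial on $T_2'$, hence on its conjugate $T_2$. So $X$ is regular. The objects outside $\cW$ are regular by Proposition \ref{prop:double}(2).
\end{proof}

\begin{proposition}\label{prop:level}
Singular objects exist, and $\vartheta_X^4=1$ for all $X\in\cO$.
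\end{proposition}

\begin{proof}
Let $R$ be the ring of integers of $\QQ(d)$, and define $\Lambda\colon K\to R\otimes_\ZZ\mathbb{C}^\times$ by $\Lambda(X)=d_X\otimes\theta_X$ for $X\in\cO$. We write the target additively. The lantern relation for the twist gives, on taking determinants as in \cite{Etingof},
\[
\Lambda(XYZ)+d_Yd_Z\Lambda(X)+d_Xd_Z\Lambda(Y)+d_Xd_Y\Lambda(Z)=d_Z\Lambda(XY)+d_Y\Lambda(XZ)+d_X\Lambda(YZ).
\]
Take $X=W\in\cW$ and $Y=Z=L$. Then $d_L=D$ and $W\otimes L\cong I(F(W))=m_WI(x)$. So $D^2\Lambda(W)$ is $m_W$ times an element independent of $W$. For $W,W'\in\cW$ it follows that $D^2dm_Wm_{W'}\otimes(\theta_W/\theta_{W'})=0$. This means that the order of $\theta_W/\theta_{W'}$ divides $D^2dm_Wm_{W'}$ in $R$. By Proposition \ref{prop:stable} and $v(D)=1$, all singular objects therefore have the same value of $\vartheta^4$.

\par It remains to find one singular object with $\vartheta^4=1$. We have
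\[
\frac1D=\Theta_\one=\sum_Y\frac{\theta_Y}{f_Y}\qquad\text{and}\qquad\frac{1+\mu d}D=z_\one=\sum_Y\frac{\vartheta_Y\theta_Y}{f_Y}.
\]
Both numbers, and all the $f_Y$, lie in $\QQ(\zeta_{N'})$. If every singular $\vartheta_Y$ had order at least $8$, then the trace to $\QQ(\zeta_{N'})$ would kill the singular terms of both sums. This would give $\mu=0$, but $\mu$ is odd.
\end{proof}

\subsection{The nonlinear constituent of a block}

\par By Proposition \ref{prop:level} we may regard $\cV$ as a representation of $\SL_2(\ZZ/4)$. The permutation representation on $\mathbb{P}^1(\ZZ/4)$ is the sum of the trivial representation and irreducible representations $E_2$ and $E_3$. On these $T_2$ has eigenvalues $1,-1$ and $1,i,-i$ respectively. Every nonlinear irreducible representation is a twist of $E_2$ or $E_3$ by one of the four linear characters. Let $Q_\zeta$ be the projection onto the $\zeta$-eigenspace of $T_2'$, and let $u_\eta$ be a unit $\eta$-eigenvector of $T_2$. A computation in the permutation representation shows that the matrices $(4\langle Q_\zeta u_\eta,u_\eta\rangle)_{\zeta,\eta}$ of $E_2$ and $E_3$ are
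\begin{equation}\label{eq:table}
\begin{pmatrix}1&3\\3&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&2&2\\2&1&1\\2&1&1\end{pmatrix}.
\end{equation}
So each nonlinear irreducible representation has a \emph{distinguished pair} of eigenvalues $\pm\eta$, namely $\pm1$ for $E_2$ and $\pm i$ for $E_3$. For $\eta$ in this pair, the integer $4\langle Q_\zeta u_\eta,u_\eta\rangle$ equals $1$ if $\zeta=\eta$, and it is odd exactly when $\zeta=\pm\eta$.

\begin{proposition}\label{prop:one}
Each $\cV_\cB$ has at most one nonlinear irreducible constituent, counted with multiplicity. If it has one, and $\zeta$ belongs to its distinguished pair, then $4\langle Q_\zeta X,X'\rangle$ is a $\fq$-adic unit for all $X,X'\in\cB$.
\end{proposition}

\begin{proof}
We may assume that the objects of $\cB$ have full defect. By \eqref{eq:verlinde},
\begin{equation}\label{eq:Q}
4\langle Q_\zeta X,X'\rangle=\sum_{\vartheta_Y=\zeta}\frac4{f_Y}\,\chi_Y(X)\chi_{Y^\ast}(X').
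\end{equation}
Each term is $\fq$-integral, and the terms with $Y$ of defect zero vanish modulo $\fq$. For $Y$ of full defect, $\chi_Y(X)=\chi_X(Y)d_X/d_Y\equiv\chi_X(Y)$ does not depend on $X\in\cB$. So all entries of $4Q_\zeta$ on $\cV_\cB$ have the same residue $\epsilon_\zeta$.

\par Let $E\subset\cV_\cB$ be a nonlinear constituent defined over $\overline\QQ$, with distinguished pair $\pm\eta$. Let $C_\zeta$ be the principal submatrix of $4Q_\zeta$ indexed by the $X\in\cB$ with $\vartheta_X=\eta$. Then $C_\zeta\equiv\epsilon_\zeta J$, where all entries of $J$ are $1$. The $\eta$-eigenspace of $T_2$ in $E$ is a line. So a vector $u$ spanning it is an eigenvector of every $C_\zeta$, with eigenvalues read from \eqref{eq:table}. Scale $u$ to be $\fq$-integral and nonzero modulo $\fq$. From $C_\eta u=u$ we get $Ju\not\equiv0$. Hence $\epsilon_\zeta\neq0$ exactly when $\zeta=\pm\eta$. This proves the second claim, and shows that all nonlinear constituents of $\cV_\cB$ have the same distinguished pair. Each of them contributes an eigenvalue $1$ to $C_\eta$. As $C_\eta$ has rank at most $1$ modulo $\fq$, there is at most one.
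\end{proof}

\par If $l\equiv1\pmod{N'}$, then $\sigma_l$ fixes $\tilde S\one$. By Section \ref{subsec:modular}, $\one$ is therefore fixed by the diagonal matrices of $\Gamma$, and it is also fixed by $T_2$. So it generates a quotient of the permutation representation on $\mathbb{P}^1(\ZZ/4)$. It is not invariant, since singular objects exist. By Proposition \ref{prop:one}, $\one$ is the sum of an invariant vector and a nonzero vector $\one^\ast$ in a subrepresentation $E\subset\cV_{\cB_0}$ isomorphic to $E_2$ or $E_3$. The vector $y$ generates a representation isomorphic to the one generated by $\one$, and none of its coefficients is zero. Hence the values of $\vartheta$ on singular objects are $-1$ if $E\cong E_2$, and $\pm i$ if $E\cong E_3$. Moreover, every block containing a singular object has a constituent isomorphic to $E$. We fix one singular value $\zeta$ of $\vartheta$.

\begin{corollary}\label{cor:selfdual}
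Every self-dual singular object lies in $\cB_0$.
\end{corollary}

\begin{proof}
Let $X$ be self-dual and singular. For singular $Y$ the rational number $4/f_Y=4m_Y^2/\Delta$ is congruent to $1$, and $\chi_{Y^\ast}(X)=\chi_Y(X)$. So \eqref{eq:Q} gives $(4\langle Q_\zeta X,\one\rangle)^2\equiv4\langle Q_\zeta X,X\rangle$, which is a unit by Proposition \ref{prop:one}. Thus $\langle Q_\zeta X,\one\rangle\neq0$, and $X\in\cB_0$ by Proposition \ref{prop:stable}.
\end{proof}


\section{The principal block}\label{sec:principal}

\par In the rest of the paper we also assume that $n$ is squarefree or that (H) holds. This assumption enters only through the next lemma.

\begin{lemma}\label{lem:hyp}
We have $m_W^2\mid\lambda^2$ for all $W\in\cW$. Every object of $\cB_0$ with trivial twist, other than $\one$ and $Y_e'$, lies in $\cW$.
\end{lemma}

\begin{proof}
The $Y_\gamma$ have defect zero, so they do not lie in $\cB_0$. If $n$ is squarefree, then $G$ is cyclic, and $Y_g,Y_g'$ have nontrivial twist for $g\neq e$ by Proposition \ref{prop:double}(5). Also $m_W^2$ divides $\Delta=n\lambda^2$, and $n$ is prime to $\lambda^2$, so $m_W^2\mid\lambda^2$. Under (H) both claims follow from Proposition \ref{prop:double}(6), since a nontrivial root of unity of odd order is not congruent to $1$ modulo $\fq$.
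\end{proof}

\subsection{Degree identities}

\par Let $X\in\cB_0$ be regular. The $T_2$-fixed vectors of $E$ form the line $\mathbb{C}\one^\ast$, and a nontrivial linear character is nontrivial on $T_2$. So there is a unique scalar $a_X$ such that $X-a_X\one$ is $\Gamma$-invariant. Then
\begin{equation}\label{eq:aX}
\chi_Z(X)=a_X\qquad\text{for every singular }Z\in\cO .
\end{equation}
The vector $Q_\zeta\one=[1_{\{\vartheta=\zeta\}}]$ has rational coefficients, as $\vartheta_{\hat\sigma(Y)}=\vartheta_Y$ for all the Galois permutations $\hat\sigma$. By \eqref{eq:Q} and \eqref{eq:aX}, the algebraic integer $a_X$ is a ratio of two of these coefficients. So $a_X\in\ZZ$.

\par Let $\cS$ be the set of regular $X\in\cB_0$ with $a_X\neq0$, and put $w:=\sum_{X\in\cS}a_X^2$. From $\langle X,\one^\ast\rangle=a_X\|\one^\ast\|^2$ we get $\one^\ast=w^{-1}\sum_Xa_XX$ and $\|\one^\ast\|^2=1/w$. The vector $\one^\ast$ is fixed by $T$, so the objects of $\cS$ have trivial twist. By Lemma \ref{lem:hyp} and Proposition \ref{prop:double}(4),
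\[
\cS=\{\one,Y_e'\}\sqcup\cS',\qquad a_\one=1,\qquad a_{Y_e'}=-1,\qquad \cS'\subset\cW .
\]
Put $\delta:=w/3$ if $E\cong E_2$, and $\delta:=w/2$ if $E\cong E_3$. By \eqref{eq:table}, $\sum_{\vartheta_Z=\zeta}1/f_Z=\langle Q_\zeta\one,\one\rangle=1/(4\delta)$ for either choice of $\zeta$. So $\delta$ is a $2$-adic unit by Proposition \ref{prop:one}, and $3\delta\in\ZZ$. For regular $X,X'\in\cB_0$ and singular $Z$, we obtain from \eqref{eq:Q} and \eqref{eq:aX} that
\begin{equation}\label{eq:entries}
\langle T_2'^{\pm1}X,X'\rangle=\langle X,X'\rangle-\frac{a_Xa_{X'}}{2\delta},\qquad
\langle T_2'^{\pm1}X,Z\rangle=a_X\langle T_2'^{\pm1}\one,Z\rangle .
\end{equation}
For $X\in\cS'$ put $\tau_X:=\varepsilon\nu_2^X(x)$, so that $Dz_X=\tau_Xd$. Let $\beta$ be the number of $Z\in\cB_0$ with $\vartheta_Z=\zeta$.

\begin{proposition}\label{prop:identities}
\leavevmode
\begin{enumerate}
\item For $X\in\cS$ we have $Dz_X=d_X+\mu da_X$. In particular $\tau_X=m_X+\mu a_X$ for $X\in\cS'$. Moreover
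\begin{equation}\label{eq:linear}
\sum_{X\in\cS}a_Xd_X=\mu d(2\delta-w),\qquad\sum_{X\in\cS'}a_X\tau_X=2\delta\mu+k-2\mu .
\end{equation}
\item The singular objects $Z\in\cB_0$ all have the same multiplicity $m_Z=m$ and the same indicator $\nu_2(Z)=\eta\in\{\pm1\}$. The numbers $\beta$ and $h:=|\mu|\delta/m$ are odd integers with $h^2=\beta\delta$. Each $\langle T_2'^{\pm1}\one,Z\rangle$ is a root of unity divided by $2h$.
\item We have $\sum_{X\in\cS}a_X\,r(X)\,d_X=4\eta|\mu|\delta hd$, that is,
\begin{equation}\label{eq:cubic}
kn-k+4\nu+\sum_{X\in\cS'}\frac{a_X\tau_X^2}{m_X}=4\eta|\mu|\delta h .
\end{equation}
\item If $E\cong E_2$, then $h\leq w-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:table}, $T_2'^2\one^\ast=\pm\one^\ast$, so $T_2'^2\one$ is fixed by $T_2$. The operator $T'^{1-j_0}$ commutes with $\Gamma$, so $z=T'^{1-j_0}T_2'^2\one$ is fixed by $T_2$ as well. Thus $z$ and $\Theta^2$ involve only regular objects, and $r$ vanishes on singular objects. Put $A:=\sum_{X\in\cS}a_Xz_X$. Apply \eqref{eq:entries} and Proposition \ref{prop:stable} to $\Theta=T_2'^{-1}z$. By \eqref{eq:Theta}, for $X\in\cS$ and singular $Z\in\cB_0$ we get
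\begin{equation}\label{eq:compare}
\frac{d_X}D=z_X-\frac{a_XA}{2\delta},\qquad\frac{\theta_Z^{-1}m_Zd}{D}=A\,\langle T_2'^{-1}\one,Z\rangle .
\end{equation}
The case $X=\one$ and \eqref{eq:z} give $A=2\delta\mu d/D$. This proves the first formula of (1). Substituting it into the definition of $A$ gives both parts of \eqref{eq:linear}, as $D(z_\one-z_{Y_e'})=(2\mu-k)d$.

\par By \eqref{eq:compare}, $\langle T_2'^{-1}\one,Z\rangle=\theta_Z^{-1}m_Z/(2\delta\mu)$, and $\langle T_2'\one,Z\rangle$ is its complex conjugate. The squared absolute values of these numbers, over the $Z\in\cB_0$ with $\vartheta_Z=\zeta$, add up to $1/(4\delta)$ by \eqref{eq:table}. So $\sum m_Z^2=\mu^2\delta$ over these $Z$. Each $m_Z$ is odd, so $\beta$ is odd. These $\beta$ objects are permuted by duality, so one of them is self-dual. Now $\bnu=[r]$ and $y$ are both fixed by $T_2'$. So each of their projections to $\cV_{\cB_0}$ is the sum of an invariant vector and a vector in the $T_2'$-fixed line of $E$. Their components in $E$ are therefore proportional, and $\nu_2(Z)/m_Z$ is a nonzero constant on the singular objects of $\cB_0$. As $\nu_2(Z)\in\{0,\pm1\}$, both $m_Z$ and $\nu_2(Z)$ are constant. Then $\beta m^2=\mu^2\delta$, so $h^2=\beta\delta$. As $h$ is rational and $3h^2\in\ZZ$, it is an integer, and it is odd. This proves (2).

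\par Pairing the two proportional components with $\one^\ast$ gives $\sum_\cS a_X\nu_2(X)=\frac{\eta}{md}\sum_\cS a_Xd_X$. If $E\cong E_2$, this equals $\pm h$ by \eqref{eq:linear}. The terms of $\one$ and $Y_e'$ on the left cancel by Lemma \ref{lem:bound}. So $h\leq\sum_{\cS'}|a_X|\leq w-2$, which is (4).

\par For (3) we sum $\nu_2(Z)d_Z$ over all $Z\in\cO$ with $\vartheta_Z=\zeta$. By Corollary \ref{cor:selfdual} and (2), the sum is $\beta\eta md=\eta|\mu|hd$. On the other hand, Lemma \ref{lem:ind}(3), \eqref{eq:verlinde} and the symmetry of $S$ show that it equals
\[
\sum_{Y\in\cO}r(Y)d_Y\sum_{\vartheta_Z=\zeta}\frac{\overline{\chi_Z(Y)}}{f_Z}=\sum_{Y\in\cO}r(Y)d_Y\langle Q_\zeta\one,Y\rangle=\frac1{4\delta}\sum_{X\in\cS}a_X\,r(X)\,d_X .
\]
In the last step we used that $r$ vanishes on singular objects and that $Q_\zeta\one\in\cV_{\cB_0}$. This is the first form of (3). An object $X\in\cS'$ contributes $da_X\tau_X^2/m_X$ to $\sum a_Xr(X)d_X$. By (1), $z_\one+z_{Y_e'}=1/n$ is rational, so $D\Theta^2_{Y_e'}=\alpha-1-\nu d$. Hence $\one$ and $Y_e'$ together contribute
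\[
(1+\nu d)^2-\frac{(\alpha-1-\nu d)^2}{\alpha-1}=(kn-k+4\nu)d
\]
by \eqref{eq:ids}. This gives \eqref{eq:cubic}.
\end{proof}

\subsection{Congruences at odd primes}

\par The integer $h$ is the odd part of the denominator of the entries $\langle T_2'\one,Z\rangle$. We now show that $h>1$ forces congruences among the dimensions.

\begin{proposition}\label{prop:odd}
\leavevmode
\begin{enumerate}
\item If $V\in K$ and $\chi_Z(V)=0$ for all singular $Z$, then $d_V/h$ is an algebraic integer.
\item Every prime $p\mid h$ divides $k-2\nu$. In particular $h$ is prime to $\mu$.
\item The number $M:=\lambda^2/(4\mu^2\delta^2)$ is an integer, $M\equiv1\pmod4$, and every prime $p\mid h$ divides $M$.
\item If $\varepsilon=1$, then $h\mid\tau_X$ for all $X\in\cS'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $V\in K$ let $C_V:=T_2'^{-1}\,\mathrm{diag}(\chi_Y(V))\,T_2'$, which is integral by Lemma \ref{lem:ind}(2). Fix a singular $Z\in\cB_0$. For $V$ as in (1), put $\Sigma:=\delta^{-1}\sum_\cS a_X^2\chi_X(V)$. By \eqref{eq:entries} and Proposition \ref{prop:identities}(2), the entries of $C_V$ in positions $(\one,\one)$, $(\one,Z)$ and $(Z,Z)$ are, up to roots of unity,
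\[
d_V+\frac{\Sigma-4d_V}{4\delta},\qquad\frac{\Sigma-2d_V}{4h},\qquad\frac{\Sigma}{4\beta}.
\]
Let $\fp$ be a prime dividing $h$. As $h^2=\beta\delta$, one of $\delta$ and $\beta$ has $\fp$-adic valuation at least that of $h$. So one of $(\Sigma-4d_V)/h$ and $\Sigma/h$ is $\fp$-integral. Comparing with the middle entry proves (1).

\par Apply (1) to $V=\bnu$ and to $V=\one+Y_e'$. For a prime $\fp$ over $p\mid h$ we get $1+\nu d\equiv0$ and $\alpha=2+kd\equiv0\pmod\fp$. Hence $k\equiv2\nu$ and $\mu\equiv\nu\pmod p$, which is (2).

\par We have $M=\lambda^2/(4m^2h^2)$. By Lemma \ref{lem:hyp}, it is integral at every odd prime not dividing $h$. It is congruent to $1$ modulo $4$ in $\ZZ_2$, because $m$ and $h$ are odd. Let $p\mid h$, and let $\fp$ lie over $p$. Then $\fp$ divides $\alpha$. So $p\mid\lambda^2$, and therefore $p\nmid n$ and $p\mid j_0$. Lemma \ref{lem:ind}(4) and \eqref{eq:entries} give $D(1-1/(2\delta))\equiv0\pmod\fp$. So $D/\delta$ has positive $\fp$-adic valuation. As $D^2=n^2\lambda^2(\alpha-1)$ and $p\nmid\mu$, so does $M$. This proves (3).

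\par Let $\varepsilon=1$, so that $\mu=\nu$, $m=\delta/h$ and $z_X=\Theta^2_X$ for $X\in\cS$. Since $\chi_X(Z)=a_Xd_Z/d_X$ for $X\in\cS$, the $(\one,\one)$ entry of $C_Z$ is
\begin{equation}\label{eq:CZ}
md\Bigl(1-\frac1\delta\Bigr)+\frac{md}{4\delta^2}\sum_{X\in\cS}\frac{a_X^3}{d_X}+\frac1{4h^2}\sum_{Z'}\chi_Z(Z'),
\end{equation}
where $Z'$ runs over the singular objects of $\cB_0$. Substitute $r(X)=(d_X+\nu da_X)^2/d_X^2$ into Proposition \ref{prop:identities}(3) and use \eqref{eq:linear}. This gives $d\sum_\cS a_X^3/d_X=4\eta\delta h-\nu(2\delta+w)$. The projection of $y$ to $\cV_{\cB_0}$ is fixed by $T_2'$, so $\chi_Z$ vanishes on it. By \eqref{eq:aX} and \eqref{eq:linear} this gives $m\sum_{Z'}\chi_Z(Z')=\nu(w-2\delta)$. So \eqref{eq:CZ} equals $md+\eta-(d+\nu)/h$, and hence $d\equiv-\nu\pmod h$. Finally, (1) applied to $X-a_X\one$ gives $a_X\equiv m_Xd\pmod h$ for $X\in\cS'$. Therefore $\tau_X=m_X+\nu a_X\equiv0\pmod h$.
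\end{proof}


\section{Classification}\label{sec:classification}

\par For $X\in\cS'$ put $c_X:=\tau_X/m_X$. The integer $m_X$ is odd. So by Lemma \ref{lem:bound} and Proposition \ref{prop:identities}(1),
\begin{equation}\label{eq:c}
c_X\in2\ZZ,\qquad|c_X|\leq k,\qquad\mu a_X=(c_X-1)m_X,\qquad\mu a_X\tau_X=c_X(c_X-1)m_X^2\geq0 .
\end{equation}

\subsection{The case \texorpdfstring{$\varepsilon=1$}{epsilon=1}}

\begin{proposition}\label{prop:plus}
We have $\varepsilon=-1$.
\end{proposition}

\begin{proof}
Suppose that $\varepsilon=1$. Then $\mu=\nu$, $\delta=\beta m^2$ is an odd integer, and $h=\beta m\leq\delta$. By \eqref{eq:linear},
\begin{equation}\label{eq:k}
\nu k=2-2\delta+\sum_{X\in\cS'}\nu a_X\tau_X .
\end{equation}
Let $X\in\cS'$ with $\tau_X\neq0$. By Proposition \ref{prop:odd}(4) and \eqref{eq:c}, $\tau_X$ is a multiple of $2h$ and $|\tau_X|\leq2|a_X|$. So $\beta\delta=h^2\leq a_X^2<3\delta$, which forces $\beta=1$, $\delta=h^2$ and $|\tau_X|=2h$. If $c_X<0$, then $|a_X|>2h$, which is too large. So $c_X=2h/m_X\equiv2\pmod4$ is positive, and $|a_X|=2h(c_X-1)/c_X<\sqrt3\,h$ gives $c_X\in\{2,6\}$.

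\par If $c_X=6$, then $a_X^2=25\delta/9$, which leaves no room for a second such object. Then \eqref{eq:k} gives $\nu k=2+4\delta/3\equiv2\pmod4$, a contradiction. So there are $j\leq2$ objects with $c_X=2$, and all the others have $\tau_X=0$. Now \eqref{eq:k} reads $\nu k=2+2(j-1)\delta$. As $4\mid k$, we have $j\in\{0,2\}$ and $k=2(\delta+\nu)$, where $\nu=j-1$. By Proposition \ref{prop:odd}(3), $\delta^2$ divides $\lambda^2/4=(\delta+\nu)^2n+1$. Hence
\[
n\equiv2\nu\delta-1\pmod{\delta^2}.
\]

\par If $j=2$, then $2\delta\leq3\delta-2$, so $h\geq3$, and the congruence gives $n\geq2h^2-1$. But \eqref{eq:cubic} gives $kn=k-4-8\delta\pm4\delta h<4\delta h$, so $n<2h$. This is a contradiction.

\par If $j=0$, then $k=2\delta-2$, so $\delta\geq3$ and $n\geq\delta^2-2\delta-1$. Here \eqref{eq:cubic} gives $(\delta-1)n=\delta+1\pm2\delta h$, so $n\leq2\delta+3+4/(\delta-1)$. This leaves $\delta=3$ with $n\in\{2,11\}$, and $\delta=5$ with $n=14$. None of these has $n\equiv1\pmod4$.
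\end{proof}

\subsection{The case \texorpdfstring{$\varepsilon=-1$}{epsilon=-1}}

\par From now on $\mu=k-\nu$.

\begin{proposition}\label{prop:h}
We have $h=1$.
\end{proposition}

\begin{proof}
Suppose that a prime $p$ divides $h$. By Proposition \ref{prop:odd}, $M\geq5$, and the odd prime $p$ divides $k-2\nu$. So $(k,\nu)\neq(4,1)$, and $k/\mu\leq8/7$.

\par The denominator of $\delta/h=m/\mu$ divides both $3h$ and $\mu$, and $h$ is prime to $\mu$. If $\delta\in\ZZ$, then $\delta/h$ is therefore a positive integer. If $\delta\notin\ZZ$, then $E\cong E_2$, $3\mid\mu$, and $3\delta/h=w/h$ is an odd integer prime to $3$. It exceeds $1$ by Proposition \ref{prop:identities}(4), so $h\leq3\delta/5$. In both cases $3\leq h\leq\delta$.

\par By \eqref{eq:c} and \eqref{eq:linear}, the sum in \eqref{eq:cubic} has absolute value at most $k(2\delta\mu-(k-2\nu))$. Therefore
\[
\lambda^2=(k-2\nu)^2+k(kn-k+4\nu)\leq k\mu\delta(4h+2k).
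\]
Define $s\in\QQ$ by $n=s\mu^2+8\nu\mu-4$. Then $s>-8/\mu$, $s\equiv1\pmod{4\ZZ_2}$, and $\lambda^2=\mu^2(sk^2+8\nu k+4)$. So
\begin{equation}\label{eq:ineq}
sk^2+8\nu k+4=4M\delta^2\leq\tfrac87\,\delta(4h+2k).
\end{equation}
As $k$ and $\mu$ are coprime, $9s\in\ZZ$, and $s\in\ZZ$ if $\delta\in\ZZ$. From $M\geq5$ and $h\leq\delta$ we get $k\geq\frac{27}4\delta>20$. Hence the right-hand side of \eqref{eq:ineq} is less than $0.44k^2$, and $-1<s<0.44+8/k<1$. This is impossible if $s$ is an integer congruent to $1$ modulo $4$.

\par So $\delta\notin\ZZ$. Then $p\neq3$, so $h\geq5$, $\delta\geq25/3$ and $k>56$. Using $h\leq3\delta/5$, the right-hand side of \eqref{eq:ineq} is less than $0.4k^2$. So $-1/3<s<0.4+8/56<5/9$, which forces $s=1/9$. Then $4M(3\delta)^2=k^2+72\nu k+36\equiv184\pmod p$, so $p=23$ and $M\geq23$. Now \eqref{eq:ineq} gives $k>38\delta>300$, and then $s<0.07+8/300<1/9$. This is a contradiction.
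\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group of order $n\equiv1\pmod4$, and let $\cN$ be a near-group fusion category of type $G+k|G|$ with $k\geq2$. Assume that $n$ is squarefree or that $\cN$ satisfies \textup{(H)}. Then $n=5$ and $k=8$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:parity}, $4\mid k$, so Sections \ref{sec:blocks} and \ref{sec:principal} apply. By Propositions \ref{prop:plus} and \ref{prop:h}, $\mu=k-\nu$ and $\beta\delta=h^2=1$. As $\beta$ is odd and $w\geq2$, we get $\beta=\delta=1$ and $m=\mu$. Then \eqref{eq:linear} reads $\sum_{\cS'}a_X\tau_X=k$. So $\cS'$ is not empty, $w=3$, and $\cS'$ consists of one object $X$ with $a_X=\pm1$. From $a_X(m_X+\mu a_X)=k$ we get $a_X=\nu$, $m_X=1$ and $\tau_X=\nu k$. So \eqref{eq:cubic} becomes
\[
kn-k+4\nu+\nu k^2=4\eta(k-\nu).
\]
If $\eta=1$, then $k(n-5+\nu k)=-8\nu$. So $k\in\{4,8\}$ and $n\in\{11,14\}$, contrary to $n\equiv1\pmod4$. Hence $\eta=-1$ and $n=-\nu k-3$. This forces $\nu=-1$ and $k=n+3$, so that $\lambda^2=(k+1)(k-2)^2$. By Lemma \ref{lem:hyp}, this is divisible by $m^2=(k+1)^2$. So $k+1$ divides $(k-2)^2$, and hence divides $9$. As $4\mid k$, we conclude that $k=8$ and $n=5$.
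\end{proof}

\begin{note}
The proof describes the principal block in the remaining case. If $C_5+40$ is categorifiable, then $\nu_2(x)=-1$. The principal block then consists of $\one$, $Y_e'$, an object with forgetful image $x$ and twist $1$, and an object with forgetful image $9x$ and twist $-1$. These data satisfy all the identities and congruences above.
\end{note}

\subsection{Applications}

\begin{corollary}\label{cor:levels}
Let $n\equiv1\pmod4$ be squarefree. If $n\neq5$, then $R(C_n,\ell)$ is categorifiable if and only if $\ell\in\{0,n\}$. The ring $R(C_5,\ell)$ is categorifiable for $\ell\in\{0,5\}$, and for no other level except possibly $40$.
\end{corollary}

\begin{proof}
The level $0$ is categorified in \cite{TY}, and the level $n$ in \cite{RW}. Let $\ell>0$ be a categorifiable level. By \cite[Lemma 6.1]{SWY}, either $n\mid\ell$, or $\ell=n-1$ and $n+1$ is a prime power. As $n+1\equiv2\pmod4$, the second case would give $n=1$ and $\ell=0$. So $\ell=kn$, and Theorem \ref{thm:main} applies if $k\geq2$.
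\end{proof}

\par A near-group category is \emph{$G$-factorizable} in the sense of \cite[Definition 4.1]{SWY} exactly when $|G|$ is odd and (H) holds \cite[Section 4]{SWY}. So Theorem \ref{thm:main} has the following form.

\begin{corollary}\label{cor:fact}
If a $G$-factorizable near-group of type $G+k|G|$ has $k\geq2$, then $|G|\equiv3\pmod4$ or $(G,k)=(C_5,8)$. In particular, a $G$-factorizable near-group with $|G|$ a perfect square has $k=1$.
\end{corollary}

\par Thus for odd $m$, the de-equivariantization of \cite[Theorem 5.5]{SWY} categorifies the stretched Haagerup--Izumi fusion ring $H_k(C_m)$ only when $k=1$.

\end{document}
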